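\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A sharp remainder in Lieb's inequality]{A sharp remainder in Lieb's inequality for the intersection of two domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda(A)$ be the bottom of the Dirichlet spectrum of an open set $A\subset\RR^n$. Faifman and Polterovich proved that $\lambda(K\cap L)+\lambda(K+L)\le\lambda(K)+\lambda(L)$ for origin-symmetric convex bodies, and left open what happens without symmetry. We first show that arbitrary non-empty open sets satisfy
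\[
\inf_x\lambda\big(A\cap(B+x)\big)+\tfrac12\lambda(A+B)+\tfrac12\lambda(A-B)\le\lambda(A)+\lambda(B),
\]
which adds a sharp remainder to Lieb's inequality of 1983. Next, we prove the Faifman--Polterovich inequality, with no loss, for all convex bodies whose ground state densities have the same barycentre, together with a version for heat traces. If the centroids coincide instead, the best constant is exactly $(n+1)^2/4$. An Appendix shows that the ground state barycentre is the only centre compatible with products for which no constant is lost.
\end{abstract}

\maketitle

\section{Introduction}

For an open set $A\subset\RR^n$, let
\[
\lambda(A)=\inf\Big\{\int|\nabla u|^2\;:\;u\in C_c^\infty(A),\ \int u^2=1\Big\},\qquad \lambda(\emptyset)=+\infty .
\]
When $A$ is bounded this is the first Dirichlet eigenvalue of $-\Delta$. It is the exponential rate at which heat leaves $A$, and the decay rate of the probability that a Brownian path has stayed in $A$. This paper is about how large $\lambda$ can become when two sets are intersected.

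The basic result is due to Lieb \cite{L}: for any two non-empty open sets,
\begin{equation}\label{eq:Lieb}
\inf_{x\in\RR^n}\lambda\big(A\cap(B+x)\big)\le\lambda(A)+\lambda(B).
\end{equation}
Taking $B$ to be a ball, he deduced that a set with small $\lambda$ contains most of a large ball. Schmuckenschl\"ager \cite{S} showed that for origin-symmetric convex bodies one can take $x=0$. Recently, Faifman and Polterovich \cite{FP} improved this to
\begin{equation}\label{eq:FP}
\lambda(K\cap L)+\lambda(K+L)\le\lambda(K)+\lambda(L),\qquad K=-K,\quad L=-L .
\end{equation}
They apply a Gaussian inequality of Milman, Nakamura and Tsuji \cite{MNT} to a Brownian path sampled at finitely many times.

That Gaussian inequality needs only a barycentre condition in place of symmetry, so one may ask what becomes of \eqref{eq:FP} for general convex bodies. Faifman and Polterovich take this up among the open questions in \cite[Section 5]{FP}. They note that the barycentre condition is lost on passing to the sampled path, and they record a bound with the dimensional factor $n^2+\frac18$. We settle this question, and find that neither symmetry nor convexity is needed for a remainder term to be present.

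Our notation is as follows. Sums of sets are Minkowski sums, and $A-B=A+(-B)$. A \emph{convex body} is a non-empty bounded open convex set. For a convex body $K$ with $L^2$-normalized first eigenfunction $\varphi_K$, we call
\[
b(K)=\int_K x\,\varphi_K(x)^2\,dx\in K
\]
the \emph{ground state barycentre}. The \emph{centroid} is the barycentre of Lebesgue measure on $K$. For a continuous $V:\RR^n\to\RR$, we define $\lambda(A,V)$ like $\lambda(A)$, with energy $\int(|\nabla u|^2+Vu^2)$. Domain monotonicity and the scaling $\lambda(sA)=s^{-2}\lambda(A)$ are used without mention.

\subsection{A remainder term for arbitrary open sets}

We begin with the statement that has no geometric hypotheses.

\begin{theorem}\label{thm:open}
For all non-empty open sets $A,B\subset\RR^n$,
\begin{equation}\label{eq:open}
\inf_{x\in\RR^n}\lambda\big(A\cap(B+x)\big)+\frac{\lambda(A+B)+\lambda(A-B)}{2}\le\lambda(A)+\lambda(B).
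\end{equation}
\end{theorem}Lieb's proof works on $A\times B$ with the trial function $u(y)v(z)$, where $u,v$ are the ground states, and cuts it along the slices $y-z=x$. We keep the slicing and use instead
\begin{equation}\label{eq:trial}
F(y,z)=u(y)\,v(z)\,\sqrt{\frac{m_-(y-z)}{m_+(y+z)}},
\end{equation}
where $m_\pm$ is essentially the ground state of $A\pm B$. With these exponents, all the error terms combine into $\frac12\Delta m_+/m_++\frac12\Delta m_-/m_-$. Here is how the theorem relates to the earlier results.

\begin{itemize}
\item The remainder cannot be multiplied by a constant larger than $1$. For $0\le k\le n$ and $0<\eps<1$, take $A=(-\eps,\eps)^k\times(-1,1)^{n-k}$ and $B=(-1,1)^k\times(-\eps,\eps)^{n-k}$. The two sides of \eqref{eq:Lieb} differ by $n\pi^2/4$, while the remainder in \eqref{eq:open} equals $n\pi^2/(4(1+\eps)^2)$.

\item If one of the sets is symmetric, the remainder is $\lambda(A+B)$. If both are symmetric convex bodies, the infimum is attained at $x=0$ by \eqref{eq:BL} below. So Theorem \ref{thm:open} contains \eqref{eq:FP}, and proves it without the Gaussian correlation inequality \cite{R} or its refinement \cite{MNT}.

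\item In Lieb's main application $B$ is a ball. Writing $A_r$ for the open $r$-neighbourhood of $A$, we obtain
\[
\inf_x\lambda\big(A\cap B(x,r)\big)\le\lambda(A)+\lambda\big(B(0,r)\big)-\lambda(A_r).
\]

\item The same proof covers any number of sets and allows potentials; see Theorem \ref{thm:general}.
\end{itemize}

\subsection{Convex bodies without a centre of symmetry}

For convex bodies the translation can be named in advance.

\begin{theorem}\label{thm:convex}
Let $K,L\subset\RR^n$ be convex bodies with $b(K)=b(L)$. Then
\begin{align}
\lambda(K\cap L)+\tfrac12\lambda(K+L)+\tfrac12\lambda(K-L)&\le\lambda(K)+\lambda(L),\label{eq:convexA}\\
\lambda(K\cap L)+\lambda(K+L)&\le\lambda(K)+\lambda(L).\label{eq:convexB}
\end{align}
\end{theorem}

Thus \eqref{eq:FP} holds for every pair of convex bodies, once each is centred at a point that depends on that body alone. The more familiar normalization by the centroid does cost a dimensional factor, which we determine.

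\begin{theorem}\label{thm:centroid}
Let $K,L\subset\RR^n$ be convex bodies with the same centroid. Then
\begin{equation}\label{eq:centroid}
\lambda(K\cap L)+\lambda(K+L)\le\frac{(n+1)^2}{4}\big(\lambda(K)+\lambda(L)\big).
\end{equation}
The constant is the best possible for every $n$, even if the term $\lambda(K+L)$ is deleted.
\end{theorem}

Proposition \ref{prop:unique} in the Appendix shows that no centre other than $b(K)$ can serve in Theorem \ref{thm:convex}, if it is to be compatible with Cartesian products.

\subsection{An inequality for heat traces}

We obtain \eqref{eq:convexB} as the large time limit of an inequality that holds at each time. Let $p_K(t,x,y)$ be the Dirichlet heat kernel of $K$ for the generator $\Delta$, and put
\[
Z_K(t)=\int_Kp_K(t,x,x)\,dx,\qquad b_t(K)=\frac1{Z_K(t)}\int_Kx\,p_K(t,x,x)\,dx\in K .
\]

\begin{theorem}\label{thm:trace}
Let $t>0$, and let $K,L\subset\RR^n$ be convex bodies with $b_t(K)=b_t(L)$. Then
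\begin{equation}\label{eq:trace}
Z_K(t)\,Z_L(t)\le Z_{K\cap L}(t)\,Z_{K+L}(t).
\end{equation}
\end{theorem}

The proof follows the sampling scheme of \cite{FP} and relies on \cite{MNT}. We sample Brownian \emph{loops}, whose law is invariant under rotation of the time circle. The barycentre of the sample is then the same at all sampling times, and a single translation of $K$ removes it. An approximate version of this constancy, for long conditioned paths, is used in \cite{FP} to prove a different result, the log-convexity of $\lambda$ under linear deformations.

Two matters are left open. We do not know whether the average in \eqref{eq:open} can be replaced by either one of its terms for non-convex sets. We also prove nothing about the $p$-Laplacian analogues raised in \cite{FP}.

\section{Weighted products of ground states}\label{sec:tools}

We quote two results. The first is the Brunn--Minkowski inequality of Brascamp and Lieb \cite{BL}: for convex bodies $K,L$ and $0\le s\le1$,
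\begin{equation}\label{eq:BL}
\lambda\big((1-s)K+sL\big)\le(1-s)\lambda(K)+s\lambda(L).
\end{equation}
The second is needed only for Theorem \ref{thm:trace} and its consequence \eqref{eq:convexB}. It strengthens the correlation inequality for centred convex sets of Nakamura and Tsuji \cite{NT}.

\begin{theorem}[Milman--Nakamura--Tsuji \cite{MNT}]\label{thm:MNT}
Let $\gamma$ be a non-degenerate centred Gaussian measure on $\RR^d$. If $P,Q\subset\RR^d$ are convex bodies with $\int_Px\,d\gamma=\int_Qx\,d\gamma=0$, then
\[
\gamma(P)\,\gamma(Q)\le\gamma(P\cap Q)\,\gamma(P+Q).
\]
\end{theorem}

The statement for general $\gamma$ follows from the one for the standard Gaussian by a linear change of variables.

Now let $N\ge2$, and write points of $(\RR^n)^N$ as $(y_1,\dots,y_N)$. Let $\nabla_i$ be the gradient in $y_i$, and let
\[
D=\nabla_1+\dots+\nabla_N
\]
be the gradient along the diagonal. Let $A_1',\dots,A_N'\subset\RR^n$ be non-empty bounded open sets, and let $V_1,\dots,V_N$ be continuous on $\RR^n$. Put $\mu_i=\lambda(A_i',V_i)$, and let $u_i\in H^1_0(A_i')$ be a corresponding real eigenfunction, extended by zero. The computation behind Theorem \ref{thm:open} is the following.

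\begin{lemma}\label{lem:identity}
Let $\phi\in C_c^\infty((\RR^n)^N)$ be real, and set $F=e^{\phi}\,u_1(y_1)\cdots u_N(y_N)$. Then
\begin{equation}\label{eq:identity}
\int\Big(|DF|^2+\sum_iV_i(y_i)F^2\Big)
=\int\Big(\sum_i\mu_i+\sum_i|\nabla_i\phi|^2-\frac12\sum_{i\ne j}\nabla_i\cdot\nabla_j\phi\Big)F^2,
\end{equation}
where the last sum is over ordered pairs.
\end{lemma}

\begin{proof}
We expand $|DF|^2=\sum_{i,j}\nabla_iF\cdot\nabla_jF$.

For the terms with $i=j$, freeze the other variables and test the weak equation for $u_i$ against $e^{2\phi}u_i\in H_0^1(A_i')$. Since
\[
|\nabla_i(e^\phi u_i)|^2=\nabla_iu_i\cdot\nabla_i(e^{2\phi}u_i)+|\nabla_i\phi|^2e^{2\phi}u_i^2,
\]
integrating also in the frozen variables gives the familiar identity
\begin{equation}\label{eq:diag}
\int\big(|\nabla_iF|^2+V_i(y_i)F^2\big)=\int\big(\mu_i+|\nabla_i\phi|^2\big)F^2 .
\end{equation}

For $i\ne j$ we claim that
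\begin{equation}\label{eq:offdiag}
\int\nabla_iF\cdot\nabla_jF=-\frac12\int(\nabla_i\cdot\nabla_j\phi)\,F^2 .
\end{equation}
This does not use the equations, and both sides are continuous in each factor $u_k\in H^1(\RR^n)$. So we may assume that the factors lie in $C_c^\infty(\RR^n)$. Let $\partial$ be a partial derivative in $y_i$ and $\partial'$ one in $y_j$. The product $U=u_1(y_1)\cdots u_N(y_N)$ satisfies $U\,\partial\partial'U=\partial U\,\partial'U$, and therefore
\[
F\,\partial\partial'F-\partial F\,\partial'F
=e^{2\phi}\big(U\,\partial\partial'U-\partial U\,\partial'U\big)+F^2\,\partial\partial'\phi
=F^2\,\partial\partial'\phi .
\]
The integral of the left side is $-2\int\partial F\,\partial'F$. Summing over the $n$ coordinate directions gives \eqref{eq:offdiag}. Adding \eqref{eq:diag} and \eqref{eq:offdiag} over all indices proves the lemma.
\end{proof}

\section{The remainder term: proof of Theorem \ref{thm:open}}\label{sec:open}

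We prove a more general statement, because the potentials will be needed in Section \ref{sec:convex}.

\begin{theorem}\label{thm:general}
Let $A_1,\dots,A_N\subset\RR^n$ be non-empty open sets, and let $V_1,\dots,V_N$ be continuous on $\RR^n$ with $\lambda(A_i,V_i)>-\infty$. Let $(e_{ki})$ be an orthogonal $N\times N$ matrix, and put
\[
S_k=\sum_ie_{ki}A_i,\qquad \delta_k=\Big(\sum_ie_{ki}\Big)^2-1 .
\]
Then
\begin{equation}\label{eq:general}
\inf_{x_1,\dots,x_N}\lambda\Big(\bigcap_i(A_i+x_i),\ \sum_iV_i(\cdot-x_i)\Big)+\frac14\sum_k\delta_k^2\,\lambda(S_k)\le\sum_i\lambda(A_i,V_i).
\end{equation}
\end{theorem}

\begin{proof}
Call the infimum $\Lambda_*$. Some intersection is non-empty, so $\Lambda_*<+\infty$, and we may assume $\Lambda_*>-\infty$. Each $S_k$ is open, since each row of the matrix is non-zero.

\smallskip
\emph{Step 1: slicing, as in \cite{L}.} Let $F\in C_c^\infty(A_1\times\dots\times A_N)$. Given $x_2,\dots,x_N$, put $x_1=0$ and
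\[
F_x(y)=F(y-x_1,\dots,y-x_N).
\]
Then $F_x\in C_c^\infty(\bigcap_i(A_i+x_i))$, and $\nabla F_x$ is the restriction of $DF$ to the slice. Hence
\[
\int\Big(|\nabla F_x|^2+\sum_iV_i(y-x_i)F_x^2\Big)dy\ge\Lambda_*\int F_x^2\,dy .
\]
The map $(y,x_2,\dots,x_N)\mapsto(y-x_1,\dots,y-x_N)$ preserves Lebesgue measure. Integrating in $x_2,\dots,x_N$ gives
\begin{equation}\label{eq:slice}
\int\Big(|DF|^2+\sum_iV_i(y_i)F^2\Big)\ge\Lambda_*\int F^2 .
\end{equation}
By mollification, \eqref{eq:slice} holds for every $F\in H^1$ with compact support in $A_1\times\dots\times A_N$.

\smallskip
\emph{Step 2: the weight.} Fix $\eps>0$. Choose bounded open sets $A_i'$ with $\overline{A_i'}\subset A_i$ and
\[
\mu_i=\lambda(A_i',V_i)\le\lambda(A_i,V_i)+\eps,
\]
and let $u_i$ be as in Section \ref{sec:tools}.

The set $\sum_ie_{ki}\overline{A_i'}$ is a compact subset of $S_k$. Let $S_k'\subset S_k$ be a finite union of open balls covering it. On each connected component of $S_k'$, define $m_k$ to be a positive first Dirichlet eigenfunction of that component. Its eigenvalue is at least $\lambda(S_k)$. So $m_k$ is smooth and positive in $S_k'$, and
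\begin{equation}\label{eq:super}
\frac{\Delta m_k}{m_k}\le-\lambda(S_k)\qquad\text{in }S_k' .
\end{equation}
Put $w_k=\sum_ie_{ki}y_i$. Choose $\phi\in C_c^\infty((\RR^n)^N)$ such that
\[
\phi=-\frac12\sum_k\delta_k\log m_k(w_k)
\]
in a neighbourhood of $\overline{A_1'}\times\dots\times\overline{A_N'}$. In that neighbourhood, the orthonormality of the rows gives
\[
\sum_i|\nabla_i\phi|^2=\frac14\sum_k\delta_k^2\,|\nabla\log m_k|^2(w_k).
\]
Since $\sum_{i\ne j}e_{ki}e_{kj}=\delta_k$, we also have
\[
-\frac12\sum_{i\ne j}\nabla_i\cdot\nabla_j\phi=\frac14\sum_k\delta_k^2\,(\Delta\log m_k)(w_k).
\]
Now $|\nabla\log m|^2+\Delta\log m=\Delta m/m$. Adding the last two formulas and using \eqref{eq:super}, we get
\begin{equation}\label{eq:weight}
\sum_i|\nabla_i\phi|^2-\frac12\sum_{i\ne j}\nabla_i\cdot\nabla_j\phi\le-\frac14\sum_k\delta_k^2\,\lambda(S_k).
\end{equation}

\smallskip
\emph{Step 3: conclusion.} The function $F=e^\phi u_1(y_1)\cdots u_N(y_N)$ is non-zero and admissible in \eqref{eq:slice}, and \eqref{eq:weight} holds on its support. By Lemma \ref{lem:identity},
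\[
\Lambda_*\le\sum_i\mu_i-\frac14\sum_k\delta_k^2\,\lambda(S_k).
\]
Letting $\eps\to0$ proves \eqref{eq:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Take $N=2$, $V_1=V_2=0$, and the matrix with rows $(1,1)/\sqrt2$ and $(1,-1)/\sqrt2$. Then $\delta_1=1$, $\delta_2=-1$, and
\[
\frac14\sum_k\delta_k^2\,\lambda(S_k)
=\frac14\lambda\Big(\frac{A+B}{\sqrt2}\Big)+\frac14\lambda\Big(\frac{A-B}{\sqrt2}\Big)
=\frac{\lambda(A+B)+\lambda(A-B)}2 .\qedhere
\]
\end{proof}

\begin{remark}
Let $s,t>1$ with $s^{-2}+t^{-2}=1$. The rows $(1/t,1/s)$ and $(1/s,-1/t)$ show that the remainder in \eqref{eq:open} can be replaced by $\lambda(sA+tB)+\lambda(tA-sB)$. Theorem \ref{thm:open} is the case $s=t=\sqrt2$.
\end{remark}

\section{Locating the translation: proofs of \eqref{eq:convexA} and Theorem \ref{thm:centroid}}\label{sec:convex}

\subsection{Proof of \eqref{eq:convexA}}

Translate both bodies so that $b(K)=b(L)=0$, and set
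\[
\Lambda(x)=\lambda\big(K\cap(L+x)\big)\in(0,+\infty].
\]
By the convexity of $K$ and $L$,
\[
(1-s)\big(K\cap(L+x)\big)+s\big(K\cap(L+x')\big)\subset K\cap\big(L+(1-s)x+sx'\big).
\]
So $\Lambda$ is convex by \eqref{eq:BL}. (This is also the step that leads from \eqref{eq:Lieb} to Schmuckenschl\"ager's inequality.) Since $0\in K\cap L$, the function $\Lambda$ is finite near the origin. Hence there is $\eta\in\RR^n$ with
\[
\Lambda(x)-\eta\cdot x\ge\Lambda(0)\qquad\text{for all }x .
\]

Apply Theorem \ref{thm:general} to $K$ and $L$, with the same matrix as before and the linear potentials
\[
V_1(y)=-\eta\cdot y,\qquad V_2(y)=\eta\cdot y .
\]
The potential $V_1(\cdot-x_1)+V_2(\cdot-x_2)$ is the constant $-\eta\cdot(x_2-x_1)$. So the infimum in \eqref{eq:general} equals
\[
\inf_x\big(\Lambda(x)-\eta\cdot x\big)=\Lambda(0)=\lambda(K\cap L).
\]
On the right side of \eqref{eq:general}, the trial functions $\varphi_K$ and $\varphi_L$ give
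\[
\lambda(K,V_1)\le\lambda(K)-\eta\cdot b(K)=\lambda(K),\qquad
\lambda(L,V_2)\le\lambda(L)+\eta\cdot b(L)=\lambda(L).
\]
This proves \eqref{eq:convexA}.\qed

\subsection{Proof of Theorem \ref{thm:centroid}}

Place the common centroid at the origin. The classical inclusion $-K\subset nK$ of Minkowski and Radon (see \cite[\S34]{BF}) gives $K-K\subset(n+1)K$, and likewise for $L$. Thus the symmetric convex bodies
\[
K'=\frac{K-K}{n+1},\qquad L'=\frac{L-L}{n+1}
\]
lie in $K$ and $L$ respectively. By \eqref{eq:BL} we have $\lambda(\frac12(K-K))\le\lambda(K)$, so that $\lambda(K')\le\frac{(n+1)^2}4\lambda(K)$, and the same holds for $L'$. By symmetry, $b(K')=b(L')=0$ and $K'-L'=K'+L'$. Hence \eqref{eq:convexA} gives
\[
\lambda(K\cap L)+\lambda(K+L)\le\lambda(K'\cap L')+\lambda(K'+L')\le\lambda(K')+\lambda(L'),
\]
and \eqref{eq:centroid} follows.

We turn to optimality. For $n=1$, take $K=(-1,1)$ and $L=(-R,R)$ with $R\to\infty$. For $n\ge2$ we use two thin simplices that cross at a right angle.

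Let $r_1,\dots,r_{n-1}\in\RR^{n-2}$ be affinely independent with sum zero; for $n=2$ these coordinates are absent. Let $K_\eps\subset\RR\times\RR\times\RR^{n-2}$ be the open simplex with the $n+1$ vertices
\[
(\eps,\,n-1,\,0),\qquad(-\eps,\,n-1,\,0),\qquad(0,\,-2,\,r_j),\quad1\le j\le n-1 .
\]
The vertices sum to zero, so the centroid is the origin. Let $T$ be the projection of $K_\eps$ along the first coordinate. It does not depend on $\eps$, and
\[
K_\eps=\Big\{x:\ (x_2,\dots,x_n)\in T,\ \ |x_1|<\eps\,\frac{x_2+2}{n+1}\Big\}.
\]
On $T$ the ratio $(x_2+2)/(n+1)$ is less than $1$ and has supremum $1$. So for each $0<\rho<1$ there is a non-empty open set $T_\rho\subset T$, independent of $\eps$, with $(-\rho\eps,\rho\eps)\times T_\rho\subset K_\eps$. It follows that
\[
\limsup_{\eps\to0}\eps^2\lambda(K_\eps)\le\frac{\pi^2}4 .
\]

Let $L_\eps$ be the image of $K_\eps$ under the exchange of $x_1$ and $x_2$. On $K_\eps\cap L_\eps$ we have $|x_1|,|x_2|<\eps$, and therefore $|x_1|,|x_2|<\eps(2+\eps)/(n+1)$. Comparison with a square cylinder gives
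\[
\lambda(K_\eps\cap L_\eps)\ge2\cdot\frac{\pi^2}4\cdot\frac{(n+1)^2}{\eps^2(2+\eps)^2}.
\]
Since $\lambda(L_\eps)=\lambda(K_\eps)$, we conclude that
\[
\liminf_{\eps\to0}\frac{\lambda(K_\eps\cap L_\eps)}{\lambda(K_\eps)+\lambda(L_\eps)}\ge\frac{(n+1)^2}4 .\qed
\]

\section{Brownian loops: proofs of Theorem \ref{thm:trace} and \eqref{eq:convexB}}\label{sec:loops}

Fix $t>0$. Let $\mathbb P_x$ be the law of the Brownian bridge $\omega$ from $x$ to $x$ in time $t$, with generator $\Delta$. Define the loop measure
\[
\LL=(4\pi t)^{-n/2}\int_{\RR^n}\mathbb P_x\,dx .
\]
For a convex body $K$, let $E_K$ be the event $\omega([0,t])\subset K$. By the Feynman--Kac formula,
\[
Z_K(t)=\LL(E_K),\qquad b_t(K)=\frac1{Z_K(t)}\int_{E_K}\omega(0)\,d\LL .
\]
Let $m\ge2$ be a power of $2$. Under $\LL$, the sample $\mathbf x=(x_0,\dots,x_{m-1})$ given by $x_j=\omega(jt/m)$ has density
\[
g_m(\mathbf x)=\Big(\frac{m}{4\pi t}\Big)^{nm/2}\exp\Big(-\frac m{4t}\sum_{j\in\mathbb Z/m\mathbb Z}|x_{j+1}-x_j|^2\Big).
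\]
This density is invariant under cyclic shifts of the indices, and under adding the same vector to every $x_j$. With $\bar x=\frac1m\sum_jx_j$, put
\[
Z^m_K=\int_{K^m}g_m,\qquad
b^m(K)=\frac1{Z_K^m}\int_{K^m}x_0\,g_m=\frac1{Z_K^m}\int_{K^m}\bar x\,g_m .
\]

\begin{lemma}\label{lem:sampling}
As $m\to\infty$ through powers of $2$, we have $Z_K^m\to Z_K(t)$ and $b^m(K)\to b_t(K)$.
\end{lemma}

\begin{proof}
We may assume $0\in K$. The events $\{\mathbf x\in K^m\}$ have finite $\LL$-measure and decrease to an event $E$. Loops in $E$ stay in $\overline K$, so $E_K\subset E\subset E_{(1+\delta)K}$ for every $\delta>0$. Moreover,
\begin{equation}\label{eq:scaling}
Z_{(1+\delta)K}(t)=Z_K\big((1+\delta)^{-2}t\big)\longrightarrow Z_K(t)\qquad\text{as }\delta\to0 .
\end{equation}
Hence $\LL(E\setminus E_K)=0$, and dominated convergence gives both limits.
\end{proof}

The density $g_m$ is degenerate along the diagonal, so we regularize it. For $\eps>0$ let
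\[
g_{m,\eps}(\mathbf x)=g_m(\mathbf x)\,e^{-\eps|\bar x|^2}.
\]
The quadratic form in the exponent is now definite. Thus $g_{m,\eps}$ is a constant multiple of a non-degenerate centred Gaussian density on $\RR^{nm}$. The next lemma meets all $nm$ barycentre conditions with one translation in $\RR^n$.

\begin{lemma}\label{lem:centring}
For each $\eps>0$ there is a point $z_\eps(K)\in K$ such that
\[
\int_{(K-z_\eps(K))^m}\mathbf x\,g_{m,\eps}(\mathbf x)\,d\mathbf x=0 .
\]
As $\eps\to0$ with $m$ fixed, $z_\eps(K)\to b^m(K)$ and $\int_{(K-z_\eps(K))^m}g_{m,\eps}\to Z_K^m$.
\end{lemma}

\begin{proof}
The function
\[
z\longmapsto\int_{(K-z)^m}g_{m,\eps}=\int_{K^m}g_m(\mathbf x)\,e^{-\eps|\bar x-z|^2}\,d\mathbf x
\]
is smooth and positive, and tends to zero at infinity. Let $z=z_\eps(K)$ be a maximum point. Differentiation gives
\begin{equation}\label{eq:critical}
\int_{K^m}(\bar x-z)\,g_m(\mathbf x)\,e^{-\eps|\bar x-z|^2}\,d\mathbf x=0 .
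\end{equation}
In other words, $\bar x$ has integral zero against $g_{m,\eps}$ on $(K-z)^m$. Both this set and $g_{m,\eps}$ are invariant under cyclic shifts. So every $x_j$ has the same integral as $\bar x$, namely zero.

Equation \eqref{eq:critical} also expresses $z$ as an average of points of $K$, so $z\in K$. Since $K$ is bounded, $e^{-\eps|\bar x-z|^2}\to1$ uniformly on $K^m$. Both limits follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trace}}

Translate so that $b_t(K)=b_t(L)=0$; then $0\in K\cap L$. Fix $\delta>0$. By convexity,
\begin{equation}\label{eq:inclusion}
(K-z)\cap(L-z')\subset(1+\delta)(K\cap L)\qquad\text{whenever }-z\in\delta K,\ \ -z'\in\delta L .
\end{equation}
By Lemmas \ref{lem:sampling} and \ref{lem:centring}, this applies to $z=z_\eps(K)$ and $z'=z_\eps(L)$, provided $m$ is large and then $\eps$ is small.

By Lemma \ref{lem:centring}, the convex bodies $P=(K-z)^m$ and $Q=(L-z')^m$ satisfy the hypothesis of Theorem \ref{thm:MNT} for the Gaussian measure proportional to $g_{m,\eps}$. The normalizing constant cancels from the two sides. We have
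\[
P\cap Q\subset\big((1+\delta)(K\cap L)\big)^m,\qquad P+Q=(K+L-z-z')^m .
\]
Using $g_{m,\eps}\le g_m$ and the translation invariance of $g_m$, we get
\[
\int_Pg_{m,\eps}\int_Qg_{m,\eps}
\le\int_{P\cap Q}g_{m,\eps}\int_{P+Q}g_{m,\eps}
\le Z^m_{(1+\delta)(K\cap L)}\;Z^m_{K+L}.
\]
Let $\eps\to0$, then $m\to\infty$, and finally $\delta\to0$. Lemma \ref{lem:centring}, Lemma \ref{lem:sampling} and \eqref{eq:scaling}, in that order, give \eqref{eq:trace}.\qed

\subsection{Proof of \eqref{eq:convexB}}

Assume $b(K)=b(L)=0$. The first eigenvalue of a convex body is simple, so the eigenfunction expansion of the heat kernel gives
\[
b_t(K)\to b(K),\qquad-\frac1t\log Z_K(t)\to\lambda(K)\qquad\text{as }t\to\infty .
\]
Apply Theorem \ref{thm:trace} to $K-b_t(K)$ and $L-b_t(L)$. For fixed $\delta>0$ and all large $t$, the inclusion \eqref{eq:inclusion} yields
\[
Z_K(t)\,Z_L(t)\le Z_{(1+\delta)(K\cap L)}(t)\,Z_{K+L}(t).
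\]
Taking $-\frac1t\log$ and letting $t\to\infty$, we obtain
\[
(1+\delta)^{-2}\lambda(K\cap L)+\lambda(K+L)\le\lambda(K)+\lambda(L).
\]
Letting $\delta\to0$ completes the proof of Theorem \ref{thm:convex}.\qed

\section{Appendix: the choice of centre is forced}

Consider any rule that assigns a centre to each convex body, gives a symmetric body its centre of symmetry, and gives a product the product of the centres. The ground state barycentre and the centroid are two such rules. The following proposition shows that only the first makes $\lambda$ subadditive under intersection in all dimensions, even with no remainder term.

\begin{proposition}\label{prop:unique}
Let $K\subset\RR^n$ be a convex body and let $z\in\RR^n$. The inequality
\[
\lambda\big((K-z)^m\cap L\big)\le\lambda(K^m)+\lambda(L)
\]
holds for all $m\ge1$ and all origin-symmetric convex bodies $L\subset\RR^{nm}$ if and only if $z=b(K)$.
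\end{proposition}

\begin{proof}
We may assume $z=0$. If $b(K)=0$, then $b(K^m)=0=b(L)$, and \eqref{eq:convexA} applies.

Otherwise, choose a unit vector $e$ with $e\cdot b(K)=3\eps>0$, and let $\ell(x)=e\cdot x$. Since $\lambda(K)$ is a simple eigenvalue and $\ell$ is bounded on $K$, first order perturbation theory gives $\lambda(K,s\ell)=\lambda(K)+3\eps s+O(s^2)$. Fix $s>0$ so small that
\[
\lambda(K,s\ell)\ge\lambda(K)+2\eps s .
\]
Let $L\subset\RR^{nm}$ be a rectangular box centred at the origin, with half-width $\eps\sqrt m$ in the direction $(e,\dots,e)/\sqrt m$. Take it so long in the other directions that
\[
\lambda(L)\le\frac{\pi^2}{4\eps^2m}+1 .
\]
On $L$ we have $\sum_j\ell(x_j)<\eps m$. By separation of variables on $K^m$,
\[
\lambda(K^m\cap L)+s\eps m\ge\lambda\Big(K^m,\ s\sum_j\ell(x_j)\Big)=m\,\lambda(K,s\ell)\ge\lambda(K^m)+2s\eps m .
\]
Thus $\lambda(K^m\cap L)\ge\lambda(K^m)+s\eps m$, which exceeds $\lambda(K^m)+\lambda(L)$ once $m$ is large.
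\end{proof}

\begin{thebibliography}{MNT}

\bibitem[BF]{BF} T. Bonnesen and W. Fenchel, \emph{Theorie der konvexen K\"orper}, Springer, Berlin, 1934.

\bibitem[BL]{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem[FP]{FP} D. Faifman and I. Polterovich, \emph{The Faber--Krahn position of convex bodies and Gaussian measure inequalities}, arXiv:2607.21539 (2026).

\bibitem[L]{L} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. \textbf{74} (1983), 441--448.

\bibitem[MNT]{MNT} E. Milman, S. Nakamura and H. Tsuji, \emph{The Gaussian conjugate Rogers--Shephard inequality}, preprint (2025).

\bibitem[NT]{NT} S. Nakamura and H. Tsuji, \emph{The Gaussian correlation inequality for centered convex sets and the case of equality}, preprint (2025).

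\bibitem[R]{R} T. Royen, \emph{A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions}, Far East J. Theor. Stat. \textbf{48} (2014), 139--145.

\bibitem[S]{S} M. Schmuckenschl\"ager, \emph{Inequalities for exit times and eigenvalues of balls}, Potential Anal. \textbf{35} (2011).

\end{thebibliography}

\end{document}
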